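\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ind}{ind}
\let\leq\leqslant
\let\geq\geqslant

\title{Orthogonal tree-decompositions, chromatic number,\\ and the spaghetti conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two tree-decompositions of a graph are $k$-orthogonal if no bag of one shares more than $k$ vertices with a bag of the other.
Felsner, Joret, Micek, Trotter, and Wiechert proved that a graph with a tree-decomposition and a path-decomposition that are $2$-orthogonal can have arbitrarily large chromatic number.
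Their examples have $n$ vertices and chromatic number $\Theta(\log\log n)$.
We raise this to $\Omega(\log n)$, which is best possible.
The same authors conjectured that the chromatic number becomes bounded if the tree-decomposition is a spaghetti one, meaning that every vertex occupies a directed path of a rooted tree.
We disprove this conjecture, even for graphs of large girth.
More precisely, we show that the largest chromatic number in the spaghetti setting is $\Theta(\log n/\log\log n)$, and that this order is attained under any fixed lower bound on the girth.
\end{abstract}

\section{Gap graphs}\label{sec:gap}

Let $r\geq 1$ and write $[r]:=\{1,\dots,r\}$.
The vertices of the \emph{gap graph} $A_r$ are the pairs $(i,x)$, where $i\in[r]$ is the \emph{level} of the vertex and $x=x_1\cdots x_r$ is a word over $\{0,1,2\}$.
Each level is a stable set.
For $i<j$, the vertices $(i,x)$ and $(j,y)$ are adjacent if the two words differ exactly in the gap between $i$ and $j$, that is, if
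\[
\{\ell\in[r] : x_\ell\neq y_\ell\}=\{\ell : i<\ell<j\}.
\]
Thus $A_r$ has $r3^r$ vertices.
As usual, $\alpha(G)$ is the largest size of a stable set of $G$.

\begin{theorem}\label{thm:gap}
For every $r\geq 1$, the gap graph $A_r$ is triangle free and $\alpha(A_r)\leq 2\cdot 3^r$.
In particular, $\chi(A_r)\geq r/2$.
\end{theorem}
\begin{proof}
Suppose that $(i,x)$, $(j,y)$, $(\ell,z)$ form a triangle, with $i<j<\ell$.
The two edges at $(j,y)$ give $x_j=y_j=z_j$, while the third edge gives $x_j\neq z_j$, a contradiction.

Now let $S$ be a stable set, and let $S_i:=\{x:(i,x)\in S\}$.
For $i\in[r+1]$, let $U_i$ be the set of words $x$ for which there is $(j,y)\in S$ with $j\geq i$ such that $x$ and $y$ differ exactly in the positions $\ell$ with $i\leq \ell<j$.
Note that $U_{r+1}=\emptyset$.
For every $i\in[r]$ the following hold:
\begin{enumerate}
\item $S_i\subseteq U_i$ (take $j=i$ and $y=x$);
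\item $S_i\cap U_{i+1}=\emptyset$, because $x\in U_{i+1}$ means that $(i,x)$ has a neighbor in $S$ on a higher level;
\item if $x\in U_{i+1}$ and $x'$ differs from $x$ in position $i$ only, then $x'\in U_i$ (use the same $(j,y)$).
\end{enumerate}
Fix $i$, and partition the words into triples that agree outside position $i$.
Consider a triple with $a$ words in $U_{i+1}$, $b$ words in $U_i$, and $s$ words in $S_i$.
If $a=0$, then $s\leq b$.
If $a=1$, then $b\geq 2$ and $s\leq 2$.
If $a\geq 2$, then $b=3$ and $s\leq 3-a$.
So $s\leq 2(b-a)$ in all cases.
Summing over the triples yields $|S_i|\leq 2(|U_i|-|U_{i+1}|)$, and summing over $i$ yields $|S|\leq 2|U_1|\leq 2\cdot 3^r$.
\end{proof}

Triangle-free graphs with logarithmic chromatic number are easy to find.
What matters here is that $A_r$ also has a geometric representation of a very restricted kind, so we recall what is known about such representations.

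Asplund and Gr\"unbaum~\cite{AG60} bounded the chromatic number of intersection graphs of axis-aligned rectangles in terms of their clique number $\omega$.
We shall use the bound of Chalermsook and Walczak~\cite{CW21}: these graphs are $O(\omega\log\omega)$-colorable for $\omega\geq2$.
Burling~\cite{Bur65} showed that no such bound exists for boxes in $\mathbb{R}^3$.
His graphs are triangle free and have chromatic number $\Theta(\log\log n)$, where $n$ is the number of vertices.
They were later represented by segments in the plane~\cite{segment}.

For boxes in $\mathbb{R}^3$, Burling's bound was improved only very recently.
Tomon~\cite{Tom26} constructed triangle-free box graphs with chromatic number $\Omega(\log n/\log\log n)$, the known upper bound being $O(\log n)$.
His vertices are also pairs consisting of a level and a word, and his graphs are triangle free for a similar reason.
However, his adjacency rule changes a single letter, and his alphabet grows with $r$.
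Gap graphs need only three letters, which is why no factor $\log\log n$ is lost in Theorem~\ref{thm:gap}.

\section{Application to orthogonal tree-decompositions}\label{sec:orth}

A \emph{tree-decomposition} of a graph $G$ consists of a tree $T$ and a non-empty subtree $T_v$ of $T$ for every $v\in V(G)$, such that $T_u$ meets $T_v$ whenever $uv\in E(G)$.
The \emph{bag} of a node $t$ is $B_t:=\{v: t\in T_v\}$.
It is a \emph{path-decomposition} if the tree is a path, in which case we write $P$, $P_v$, and $B_p$.
Two tree-decompositions are \emph{$k$-orthogonal} if each bag of one has at most $k$ vertices in common with each bag of the other.
In this case each bag induces a graph of tree-width less than $k$, and is therefore $k$-colorable.
Having $k$-orthogonal decompositions is a property inherited by subgraphs.

When $T$ is rooted, the \emph{top} $t_v$ of $v$ is the node of $T_v$ nearest to the root.
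Two subtrees $T_u$ and $T_v$ meet if and only if $t_v\in T_u$ or $t_u\in T_v$.

Families of subtrees $T_v$ and subpaths $P_v$ \emph{represent} the graph in which distinct $u$ and $v$ are adjacent if and only if $T_u\cap T_v\neq\emptyset$ and $P_u\cap P_v\neq\emptyset$.
The graphs arising in this way are the intersections of a chordal graph and an interval graph.
Every set $B_t\cap B_p$ is a clique of the represented graph.
Hence, if that graph is triangle free, the two decompositions are $2$-orthogonal.

Dujmovi\'c, Joret, Morin, Norin, and Wood~\cite{DJMNW18} asked whether graphs with two $k$-orthogonal tree-decompositions have chromatic number bounded in terms of $k$.
Felsner, Joret, Micek, Trotter, and Wiechert~\cite{FJMTW18} answered in the negative, by giving every Burling graph a tree-decomposition and a path-decomposition that are $2$-orthogonal.
As observed in~\cite{CMS24}, this also settles a question of Gy\'arf\'as about intersections of chordal and interval graphs.
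Davies and Petyt~\cite[Theorem~F]{DP26} then proved that such intersections can have arbitrarily large girth and chromatic number, using a sparse Hales--Jewett theorem.
We know of no earlier lower bound for these graphs, in terms of $n$, beyond the $\Omega(\log\log n)$ that follows from~\cite{FJMTW18}.
(Boxes in $\mathbb{R}^3$ correspond to three decompositions rather than two.)
Gap graphs improve it exponentially.

\begin{theorem}\label{thm:rep}
For every $r\geq 1$, the gap graph $A_r$ is the intersection of a chordal graph and an interval graph.
In particular, it has a tree-decomposition and a path-decomposition that are $2$-orthogonal.
\end{theorem}
\begin{proof}
The nodes of $T$ are the words over $\{0,1,2\}$ of length at most $r$.
The root is the empty word, and the parent of any other word is obtained by deleting its last letter.
For $v=(i,x)$, let $T_v$ consist of $x_1\cdots x_{i-1}$ and all words $t$ of length $|t|\geq i$ such that
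\[
t_\ell=x_\ell \text{ for } \ell\leq i \qquad\text{and}\qquad t_\ell\neq x_\ell \text{ for } i<\ell\leq |t|.
\]
This is a subtree with top $t_v=x_1\cdots x_{i-1}$.

The nodes of $P$ are the words of length $r$, in lexicographic order when read from right to left.
Let $P_v$ be the set of words that end with $x_i\cdots x_r$.
This is a subpath of $P$.

Consider $u=(i,x)$ and $v=(j,y)$ with $i\leq j$.
The paths $P_u$ and $P_v$ meet if and only if $x_\ell=y_\ell$ for all $\ell\geq j$.
Since $t_v$ is at least as deep as $t_u$, the trees $T_u$ and $T_v$ meet if and only if $y_1\cdots y_{j-1}\in T_u$.
If $i=j$, the two conditions together say that $u=v$.
If $i<j$, the second condition says that $x_\ell=y_\ell$ for $\ell\leq i$ and $x_\ell\neq y_\ell$ for $i<\ell<j$, so together they say that $uv\in E(A_r)$.
Hence these families represent $A_r$, which is triangle free by Theorem~\ref{thm:gap}.
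\end{proof}

This determines the extremal chromatic number up to an absolute constant, for all $k$ and $n$ at once.
The upper bound below is the standard divide-and-conquer argument.
Logarithms are to base $2$ unless indicated otherwise.

\begin{corollary}\label{cor:tight}
For $k\geq 2$ and $n\geq 2k$, the largest chromatic number of an $n$-vertex graph with two $k$-orthogonal tree-decompositions is $\Theta(k\log(n/k))$.
The same holds if one of the two is required to be a path-decomposition.
\end{corollary}
\begin{proof}
Every tree-decomposition of an $n$-vertex graph has a bag whose removal leaves components with at most $n/2$ vertices.
Color this bag with $k$ new colors and recurse on the components.
After $\lceil\log(n/k)\rceil$ rounds, all components have at most $k$ vertices.
So $k\lceil\log(n/k)\rceil+k$ colors suffice.

For the lower bound, let $q:=\lfloor k/2\rfloor$ and let $r\geq1$ be largest with $qr3^r\leq n$.
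Then $r=\Omega(\log(n/k))$.
Replace each vertex $v$ of $A_r$ by $q$ copies, all with subtree $T_v$ and subpath $P_v$.
The decompositions become $k$-orthogonal.
The represented graph has $qr3^r$ vertices and no stable set larger than $2\cdot3^r$, so it needs at least $qr/2$ colors.
Finally, add isolated vertices, each in new bags of its own, to reach $n$ vertices.
\end{proof}

\section{Spaghetti tree-decompositions}\label{sec:spag}

A tree-decomposition is a \emph{spaghetti tree-decomposition} if $T$ is rooted and, with all edges directed away from the root, every $T_v$ is a directed path.
The intersection graphs of such paths are the \emph{rooted directed path graphs}, a class lying between interval graphs and chordal graphs.
Felsner et al.~\cite[Conjecture~3]{FJMTW18} conjectured that there is a function $f$ such that $\chi(G)\leq f(k)$ whenever $G$ has a spaghetti tree-decomposition and a path-decomposition that are $k$-orthogonal.
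We show that $f(2)$ does not exist.

\begin{theorem}\label{thm:spag}
For all $g\geq 3$ and $r\geq 2$, there is a graph $G$ of girth greater than $g$, with at most $(16r^3)^{(g+1)(r+2)}$ vertices, such that
\begin{enumerate}
\item $G$ has a spaghetti tree-decomposition and a path-decomposition that are $2$-orthogonal;
\item $\chi(G)\geq |V(G)|/\alpha(G)\geq r/10$.
\end{enumerate}
\end{theorem}

The graph $G$ will be a subgraph of the graph represented by its decompositions.
At the price of a square root, we can make the represented graph itself have large girth.
This strengthens the theorem of Davies and Petyt quoted above, both by restricting the chordal graph and by giving a polylogarithmic chromatic number.

\begin{theorem}\label{thm:exact}
For all $g\geq 3$ and $r\geq 2$, there is a graph $G$ of girth greater than $g$, with at most $r(16r)^{gr}$ vertices, such that
\begin{enumerate}
\item $G$ is the intersection of a rooted directed path graph and an interval graph;
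\item $\chi(G)\geq |V(G)|/\alpha(G)\geq \sqrt{r}/4$.
\end{enumerate}
\end{theorem}

Both theorems come from one random construction.
It keeps the layout of Theorem~\ref{thm:rep}, but each vertex now follows a single random branch of the tree.
Rectangles of graded shapes, with coordinates revealed one digit at a time, were used by Chen, Pach, Szegedy, and Tardos~\cite{CPST09} for Delaunay graphs; see also~\cite{Tom22}.
Short cycles are removed by the deletion method of Erd\H{o}s~\cite{Erd59}.
The union bound over closed sets below is in the spirit of the container method~\cite{KW82}, which is also used in~\cite{Tom26}.

Fix positive integers $r$, $m$, and $L$.
Let $\Sigma:=[m]\times[L]$ be our alphabet, and let $\ind(a)\in[m]$ denote the first coordinate of a letter $a\in\Sigma$.
The tree $T$ has a node $s(w,j)$ for each word $w$ over $\Sigma$ of length less than $r$ and each $j\in[m]$.
The parent of $s(w,j)$ is $s(w,j-1)$ if $j>1$, and the parent of $s(wa,1)$ is $s(w,\ind(a))$ for $a\in\Sigma$.
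The root is $s(w,1)$ with $w$ empty.
Each $z\in\Sigma^r$ defines a directed path $Q_z$ starting at the root, with nodes
\[
s(z_1\cdots z_{i-1},j),\qquad i\in[r],\quad 1\leq j\leq \ind(z_i).
\]
The path $P$ consists of the words of $\Sigma^r$, in lexicographic order when read from right to left.

Our vertices are the triples $(i,x,j)\in[r]\times\Sigma^r\times[m]$.
We call $i$ the \emph{level}, $x$ the \emph{word}, and $j$ the \emph{index} of the vertex.
The $m$ vertices with a given level and word form a \emph{cell}.
Each level has $N:=m|\Sigma|^r$ vertices.

Independently for each vertex $v=(i,x,j)$, choose $z(v)$ uniformly at random among the words $z\in\Sigma^r$ with
\[
z_1\cdots z_{i-1}=x_1\cdots x_{i-1}\qquad\text{and}\qquad \ind(z_i)=j.
\]
Let $T_v$ be the part of $Q_{z(v)}$ from $s(x_1\cdots x_{i-1},j)$ onwards, and let $P_v$ be the set of words that end with $x_i\cdots x_r$.
Let $H$ be the graph represented by these families.
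By construction, the tree-decomposition is a spaghetti one.

For $x,z\in\Sigma^r$ and $\ell\in[r]$, define the vertex
\[
\sigma_\ell(x,z):=(\ell,\;z_1\cdots z_{\ell-1}x_\ell\cdots x_r,\;\ind(z_\ell)).
\]
The \emph{stops} of $u=(i,x,j)$ are the vertices $u^\ell:=\sigma_\ell(x,z(u))$ with $i<\ell\leq r$.

\begin{lemma}\label{lem:adj}
Each level is a stable set of $H$.
If $u$ has level $i<\ell$, then the neighbors of $u$ on level $\ell$ are the vertices in the cell of $u^\ell$ whose index is at most that of $u^\ell$.
At most $rN/8$ vertices of $H$ have degree greater than $\Delta:=16rm$.
\end{lemma}
\begin{proof}
Let $u=(i,x,j)$ and $v=(\ell,y,j')$ with $i\leq\ell$.
The paths $P_u$ and $P_v$ meet if and only if $x_\ell\cdots x_r=y_\ell\cdots y_r$.
All nodes $s(w,\cdot)$ of $T_v$ other than $t_v$ have $|w|\geq\ell$, and similarly for $u$.
So if $i=\ell$, then $T_u$ and $T_v$ meet only when $t_u=t_v$, and both conditions together force $u=v$.
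If $i<\ell$, then $T_u$ and $T_v$ meet if and only if $t_v\in T_u$.
This happens if and only if $y_1\cdots y_{\ell-1}=z(u)_1\cdots z(u)_{\ell-1}$ and $j'\leq\ind(z(u)_\ell)$.
The first two assertions follow.
They show that $H$ has at most $rN\cdot rm$ edges, which gives the third.
\end{proof}

Given a set $F$ of vertices, say that $v\in F$ \emph{escapes} $F$ if no stop of $v$ lies in $F$.
This event depends only on $z(v)$, so these events are independent for a fixed $F$.
Although $F$ may have as many as $rN$ vertices, few of them are expected to escape.

\begin{lemma}\label{lem:escape}
For every fixed set $F$ of vertices, $\sum_{v\in F}\Pr[v\text{ escapes }F]\leq N$.
\end{lemma}
\begin{proof}
Choose $x,z\in\Sigma^r$ uniformly and independently, and write $\sigma_\ell:=\sigma_\ell(x,z)$.
Let $v=(i,y,j)\in F$.
Then $\Pr[\sigma_i=v]=1/N$.
Conditioned on $\sigma_i=v$, we have $x_i\cdots x_r=y_i\cdots y_r$, and $z$ is distributed like $z(v)$.
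Hence $(\sigma_{i+1},\dots,\sigma_r)$ is then distributed like the sequence of stops of $v$.
It follows that $v$ is the last term of $\sigma_1,\dots,\sigma_r$ in $F$ with probability $\Pr[v\text{ escapes }F]/N$.
These events are pairwise disjoint as $v$ ranges over $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spag}]
Take $m:=(16r^3)^g$ and $L:=16r$.
Then $|\Sigma|\leq(16r^3)^{g+1}$, and $H$ has $rN\leq|\Sigma|^{r+2}$ vertices, as required.

First we deal with triangles.
Call $u$ \emph{bad} if $z(u)_\ell=z(u^\ell)_\ell$ for some stop $u^\ell$.
Given $z(u)$, the letter $z(u^\ell)_\ell$ is uniform among $L$ letters, so $u$ is bad with probability at most $r/L=1/16$.
By Markov's inequality, with probability at least $1/2$ there are at most $rN/8$ bad vertices.

Suppose that $u,v,w$ form a triangle and have levels $i<\ell<\ell'$.
By Lemma~\ref{lem:adj}, the $\ell$th letter of the word of $w$ equals both $z(u)_\ell$ and $z(v)_\ell$.
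Thus $v$ has index $\ind(z(u)_\ell)$.
As $v$ lies in the cell of $u^\ell$, we get $v=u^\ell$, and so $u$ is bad.
Hence every triangle contains a bad vertex.

Next we show that large sets span many edges.
Call a set $F$ \emph{closed} if $(i,x,j)\in F$ implies $(i,x,j')\in F$ for all $j'\in[m]$ with $j'\geq j$.
There are $rN/m$ cells and $\ln(m+1)\leq\sqrt m\leq m/(2r)$, so the number of closed sets is $(m+1)^{rN/m}\leq e^{N/2}$.
Let $X_F$ be the number of vertices that escape $F$.
By independence and Lemma~\ref{lem:escape}, we have $\mathbb{E}[2^{X_F}]\leq e^N$, and hence
\[
\Pr[X_F\geq 3N]\leq (e/8)^N\leq e^{-N}.
\]
Therefore, with probability at least $1-e^{-N/2}>1/2$, every closed set $F$ has $X_F<3N$.
Fix an outcome in which this holds and there are at most $rN/8$ bad vertices.

Let $S$ be any set of $5N$ vertices, and let $\tau:=m/r$, which is an integer.
Let $F$ be the set of vertices $(i,x,j)$ such that $S$ contains at least $\tau$ vertices $(i,x,j')$ with $j'\leq j$.
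This set is closed.
Each cell has fewer than $\tau$ vertices in $S\setminus F$, so $|S\setminus F|\leq N$.
Fewer than $3N$ vertices escape $F$, so at least $N$ vertices of $S$ have a stop in $F$.
By Lemma~\ref{lem:adj}, each of them has at least $\tau$ neighbors in $S$ on a higher level.
Thus $S$ spans at least $\tau N$ edges.

Let $H'$ be obtained from $H$ by deleting the bad vertices and the vertices of degree greater than $\Delta$.
It has at least $3rN/4$ vertices.
It is triangle free, so the two decompositions restricted to $H'$ are $2$-orthogonal.

It remains to destroy the short cycles.
Keep each edge of $H'$ independently with probability $\rho:=r^2/m$.
The probability that some set of $5N$ vertices becomes stable is at most
\[
2^{rN}e^{-\rho\tau N}=(2/e)^{rN}<1/2.
\]
Since $\rho\Delta=16r^3$, the expected number of surviving cycles of length at most $g$ is at most
\[
\sum_{\ell=3}^{g}rN\Delta^{\ell-1}\rho^\ell\leq 2rN\rho\,(16r^3)^{g-1}=\frac N8.
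\]
So in some outcome there is no stable set of size $5N$, and at most $rN/4$ such cycles survive.
Delete one vertex from each of these cycles.
The resulting subgraph $G$ of $H'$ has girth greater than $g$, at least $rN/2$ vertices, and $\alpha(G)<5N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $m:=1$ and $L:=(16r)^g$.
Then $\Delta=16r$, and $H$ has $rN=r(16r)^{gr}$ vertices.
The neighbors of a vertex on higher levels are now exactly its stops.
So a set $S$ is stable if and only if all its vertices escape $S$.
Let $s:=\lceil3\sqrt r\,N\rceil$.
By independence, Lemma~\ref{lem:escape}, and the AM--GM inequality, a given set of $s$ vertices is stable with probability at most $(N/s)^s$.
Hence
\[
\Pr[\alpha(H)\geq s]\leq\binom{rN}{s}\Big(\frac Ns\Big)^s\leq\Big(\frac{erN^2}{s^2}\Big)^s\leq\Big(\frac e9\Big)^s<\frac12.
\]

Let $H_u$ be the subgraph of $H-u$ induced by the vertices that have degree at most $\Delta$ in $H-u$.
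Call $u$ \emph{cyclic} if two distinct stops of $u$ lie in $H_u$ and are at distance at most $g-2$ there.
To bound the probability of this, condition on $z(v)$ for all $v\neq u$, which determines $H_u$.
Fix $\ell$ greater than the level of $u$, and condition also on $z(u)_1,\dots,z(u)_{\ell-1}$, which determines $u^\ell$.
If $u^\ell$ lies in $H_u$, then at most $\Delta^{g-1}$ vertices are within distance $g-2$ of it in $H_u$.
The word of every later stop has $\ell$th letter $z(u)_\ell$, which is still uniform among $L$ letters.
So each of these vertices is a later stop of $u$ with probability at most $1/L$.
Summing over $\ell$, we find that $u$ is cyclic with probability at most $r\Delta^{g-1}/L=1/16$.

By Markov's inequality, there is thus an outcome with $\alpha(H)<3\sqrt r\,N$ and with at most $rN/8$ cyclic vertices.
Let $G$ be obtained from $H$ by deleting the cyclic vertices and the vertices of degree greater than $\Delta$.
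If $G$ had a cycle of length at most $g$, then a vertex $u$ of lowest level on it would have two of its stops as its neighbors on the cycle.
The rest of the cycle would lie in $H_u$, so $u$ would be cyclic.
Hence $G$ has girth greater than $g$.
It is an induced subgraph of $H$ with at least $3rN/4$ vertices, so both required properties hold.
\end{proof}

\section{Coloring with a spaghetti tree-decomposition}\label{sec:upper}

For fixed $g$, Theorem~\ref{thm:spag} gives graphs with at most $n$ vertices and chromatic number $\Omega(\log n/\log\log n)$.
This falls short of Corollary~\ref{cor:tight}, and we now show that the loss is unavoidable.
The proof separates corner intersections from crossings, as in~\cite{AG60}.
It also cuts the tree according to the sizes of its subtrees, a variant of the heavy-light decomposition that was applied to coloring frames in~\cite{KPW15}.

\begin{theorem}\label{thm:upper}
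There is an absolute constant $c$ such that the following holds for every $k\geq2$ and every $n$ that is large enough in terms of $k$.
If an $n$-vertex graph $G$ has a spaghetti tree-decomposition and a path-decomposition that are $k$-orthogonal, then
\[
\chi(G)\leq c\,k\log k\cdot\frac{\log n}{\log\log n}.
\]
\end{theorem}
\begin{proof}
By adding edges, we may assume that the decompositions represent $G$.
If a non-root node of $T$ is not the top of any vertex, then its bag is contained in the bag of its parent, and we may contract it into its parent.
So we may assume that $|V(T)|\leq n+1$.
Let
\[
b:=\lfloor(\log n)^{1/6}\rfloor,\qquad h:=\lfloor\log_b(n+1)\rfloor+1,\qquad D:=kb+2k.
\]
Then $b^h>n$ and $h=\Theta(\log n/\log\log n)$.
As $n$ is large, we have $b\geq2$, $D\leq 2kb$, and
\begin{equation}\label{eq:h}
h\geq 4eD^4b.
\end{equation}
We will color $G$ with $O(hk\log k)$ colors, splitting its vertices into four classes with disjoint palettes.
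We use twice the fact that a graph having an orientation with all out-degrees at most $d$ is $(2d+1)$-colorable.

The \emph{rank} of a node $t$ is $\lfloor\log_b w(t)\rfloor$, where $w(t)$ is the number of descendants of $t$, including $t$.
There are at most $h$ ranks, and they never increase along a directed path.
A \emph{block} is a maximal subtree of $T$ whose nodes all have the same rank.
A directed path meets at most $h$ blocks.
A block of rank $i$ has fewer than $b$ nodes with no child in the block: these nodes have disjoint sets of at least $b^i$ descendants each, while the root of the block has fewer than $b^{i+1}$ descendants.

In each block, remove all edges that leave a node having at least two children in the block.
This splits the block into directed paths, which we call \emph{segments}.
Each time a directed path moves from one segment to another in the same block, it passes a side branch of the block.
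These branches end in distinct nodes with no child in the block.
So a directed path meets at most $b$ segments of any block.

\medskip\noindent\emph{Short vertices.}
Call $v$ \emph{short} if $T_v$ misses the last node of the segment containing $t_v$, and \emph{long} otherwise.
If $v$ is short, then all nodes of $T_v$ with the same rank as $t_v$ lie in the segment of $t_v$.
Hence two adjacent short vertices whose tops have the same rank have their tops in the same segment.
The vertices with top in a given segment $Q$ induce the intersection graph of the rectangles $(T_v\cap Q)\times P_v$.
This graph has clique number at most $k$ by the Helly property, so it is $O(k\log k)$-colorable by~\cite{CW21}.
With one palette for each rank, $O(hk\log k)$ colors suffice for the short vertices.

\medskip
From now on we consider only long vertices.
Fix a linear order $\prec$ on them in which the depth of the top is non-decreasing.
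If $uv$ is an edge with $u\prec v$, then $t_v\in T_u$.
If $P_u$ contains an end of $P_v$, orient the edge from $v$ to $u$ and call it \emph{backward}.
Otherwise $P_u\subseteq P_v$; orient the edge from $u$ to $v$ and call it \emph{forward}.
Every long vertex $u$ has the following properties:
\begin{enumerate}
\item $u$ has at most $2k$ backward out-neighbors; \label{p:back}
\item every bag $B_t$ of $T$ contains at most $k$ forward out-neighbors of $u$; \label{p:bag}
\item at most $kb$ forward out-neighbors of $u$ have their top in any given block. \label{p:block}
\end{enumerate}
Indeed, every backward out-neighbor lies in $B_{t_u}\cap B_p$ for one of the ends $p$ of $P_u$, which gives property~\ref{p:back}.
For any $p\in P_u$, all forward out-neighbors lie in $B_p$, which gives property~\ref{p:bag}.
For property~\ref{p:block}, let $Q$ be a segment meeting $T_u$, and let $t$ be the last node of $T_u\cap Q$.
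A forward out-neighbor $v$ with $t_v\in Q$ has $t_v\in T_u\cap Q$, and so $t\in T_v$ because $v$ is long.
By property~\ref{p:bag} there are at most $k$ such $v$, and $T_u$ meets at most $b$ segments of the block.

Call an out-neighbor $v$ of $u$ \emph{local} if $t_u$ and $t_v$ are in the same block.
By properties~\ref{p:back} and~\ref{p:block}, every vertex has at most $D$ local out-neighbors.

\medskip\noindent\emph{Confined vertices.}
Call a long vertex $v$ \emph{confined} if $T_v$ lies within one block.
Adjacent confined vertices have their tops in the same block.
So the confined vertices can be colored with $2D+1=O(h)$ colors.

\medskip
Let $W$ be the set of remaining vertices.
For $v\in W$, the \emph{gate} $\gamma(v)$ is the first node of $T_v$ outside the block of $t_v$.
It is the root of a block.
We label the roots of blocks one at a time, in order of non-decreasing depth.
Each receives a uniformly random label among those in $[2h]$ that are not used by its ancestors.
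At least $h$ labels are always available, so any given label is chosen with probability at most $1/h$, whatever the earlier choices were.
Let $\lambda(v)$ be the label of $\gamma(v)$.
Call $v\in W$ \emph{unlucky} if it has a local out-neighbor $v'\in W$ with $\gamma(v')\neq\gamma(v)$ and $\lambda(v')=\lambda(v)$, and \emph{lucky} otherwise.

\medskip\noindent\emph{Lucky vertices.}
Let $u\prec v$ be adjacent lucky vertices with $\lambda(u)=\lambda(v)$.
If $t_u$ and $t_v$ were in different blocks, then $\gamma(u)$ would be $t_v$ or an ancestor of $t_v$.
It would then be a proper ancestor of $\gamma(v)$, and the labels would differ.
So one of $u,v$ is a local out-neighbor of the other, and hence $\gamma(u)=\gamma(v)$.
Thus every component of the graph induced by the lucky vertices with a given label lies in a single bag of $T$, and is $k$-colorable.
So $2hk$ colors suffice for the lucky vertices, whatever the labeling is.

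\medskip\noindent\emph{Unlucky vertices.}
Fix $u\in W$.
For each block $K$ meeting $T_u$, let $X_K$ be the set of forward out-neighbors of $u$ in $W$ with top in $K$.
Let $Y_K$ consist of the gates of the vertices in $X_K$ and the gates of their local out-neighbors in $W$.
Then $|Y_K|\leq D(D+1)\leq2D^2$.
The sets $Y_K$ do not depend on the labeling.
They are pairwise disjoint, since every node of $Y_K$ has its parent in $K$, and their union has at most $2D^2h$ nodes.

Call $y\in Y_K$ \emph{repeated} if it receives the same label as a node of $Y_K$ that was labeled earlier.
Given all earlier choices, this happens with probability at most $2D^2/h$.
By~\eqref{eq:h}, the probability that at least $h$ nodes of $\bigcup_K Y_K$ are repeated is therefore at most
\[
\binom{2D^2h}{h}\Big(\frac{2D^2}{h}\Big)^h\leq\Big(\frac{4eD^4}{h}\Big)^h\leq b^{-h}<\frac1n.
\]
So we can fix a labeling in which, for every $u\in W$, fewer than $h$ nodes are repeated.

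Now, for any $u\in W$, at most $2h$ nodes of $\bigcup_K Y_K$ share their label with another node of the same set $Y_K$.
The gate of every unlucky forward out-neighbor of $u$ is one of these nodes.
By properties~\ref{p:back} and~\ref{p:bag}, the vertex $u$ has at most $2hk+2k$ unlucky out-neighbors.
Hence $4hk+4k+1$ colors suffice for the unlucky vertices, and the proof is complete.
\end{proof}

Applying Theorem~\ref{thm:spag} with the largest $r$ that gives at most $n$ vertices, and adding isolated vertices, we obtain the following.

\begin{corollary}\label{cor:spag}
Fix $k\geq2$ and $g\geq3$.
Among $n$-vertex graphs having a spaghetti tree-decomposition and a path-decomposition that are $k$-orthogonal, the largest chromatic number is $\Theta(\log n/\log\log n)$.
The same holds among those of girth greater than $g$.
\end{corollary}

Corollaries~\ref{cor:tight} and~\ref{cor:spag} leave two natural cases undecided.
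In each of them, our results place the largest chromatic number between $\Omega(\log n/\log\log n)$ and $O(\log n)$.

\begin{problem}
Can an $n$-vertex graph with two $2$-orthogonal tree-decompositions have chromatic number $\Omega(\log n)$ if it has girth at least $5$?
Can it if both decompositions are spaghetti tree-decompositions?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AG60}
E.~Asplund and B.~Gr\"unbaum.
\newblock On a coloring problem.
\newblock {\em Math. Scand.}, 8:181--188, 1960.

\bibitem{Bur65}
J.~P. Burling.
\newblock {\em On coloring problems of families of polytopes}.
\newblock PhD thesis, University of Colorado, Boulder, 1965.

\bibitem{CW21}
P.~Chalermsook and B.~Walczak.
\newblock Coloring and maximum weight independent set of rectangles.
\newblock In {\em Proc. SODA 2021}, pages 860--868. arXiv:2007.07880.

\bibitem{CMS24}
A.~Chaniotis, B.~Miraftab, and S.~Spirkl.
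\newblock Graphs of bounded chordality.
\newblock arXiv:2404.05992, 2024.

\bibitem{CPST09}
X.~Chen, J.~Pach, M.~Szegedy, and G.~Tardos.
\newblock Delaunay graphs of point sets in the plane with respect to axis-parallel rectangles.
\newblock {\em Random Structures Algorithms}, 34(1):11--23, 2009.

\bibitem{DP26}
J.~Davies and H.~Petyt.
\newblock CAT(0) square complexes that do not embed into finite products of trees.
\newblock arXiv:2609.17285, 2026.

\bibitem{DJMNW18}
V.~Dujmovi\'c, G.~Joret, P.~Morin, S.~Norin, and D.~R. Wood.
\newblock Orthogonal tree decompositions of graphs.
\newblock {\em SIAM J. Discrete Math.}, 32(2):839--863, 2018.

\bibitem{Erd59}
P.~Erd\H{o}s.
\newblock Graph theory and probability.
\newblock {\em Canad. J. Math.}, 11:34--38, 1959.

\bibitem{FJMTW18}
S.~Felsner, G.~Joret, P.~Micek, W.~T. Trotter, and V.~Wiechert.
\newblock Burling graphs, chromatic number, and orthogonal tree-decompositions.
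\newblock {\em Electron. J. Combin.}, 25(1):Paper 1.35, 2018. arXiv:1703.07871.

\bibitem{KW82}
D.~J. Kleitman and K.~J. Winston.
\newblock On the number of graphs without 4-cycles.
\newblock {\em Discrete Math.}, 41:167--172, 1982.

\bibitem{KPW15}
T.~Krawczyk, A.~Pawlik, and B.~Walczak.
\newblock Coloring triangle-free rectangle overlap graphs with $O(\log\log n)$ colors.
\newblock {\em Discrete Comput. Geom.}, 53:199--220, 2015.

\bibitem{segment}
A.~Pawlik, J.~Kozik, T.~Krawczyk, M.~Laso\'n, P.~Micek, W.~T. Trotter, and B.~Walczak.
\newblock Triangle-free intersection graphs of line segments with large chromatic number.
\newblock {\em J. Combin. Theory Ser. B}, 105:6--10, 2014.

\bibitem{Tom22}
I.~Tomon.
\newblock Lower bounds for piercing and coloring boxes.
\newblock arXiv:2209.09887, 2022.

\bibitem{Tom26}
I.~Tomon.
\newblock Geometric triangle-free graphs of large chromatic number.
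\newblock arXiv:2610.03517, 2026.

\end{thebibliography}

\end{document}
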